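\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsfonts}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gp}{\Gamma_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hypergeometric series modulo arbitrary prime powers]{Gaussian and truncated hypergeometric series\\ modulo arbitrary prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCarthy related his $p$-adic extension of Gaussian hypergeometric series to truncated classical series, modulo $p^2$ or $p^3$, in four families with at most four parameters. We prove such congruences for any number of rational parameters and, using longer weighted truncations, modulo any power of $p$. We show that the resulting exponents are exact for almost all parameters. In particular, the congruence modulo $p^3$ holds for balanced series of every length. We also lift the fourteen weight four supercongruences of Rodriguez-Villegas to the modulus $p^4$.
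\end{abstract}

\maketitle

\section{Introduction}

Greene \cite{G} developed a theory of character sums, known as \emph{Gaussian hypergeometric series}, which runs parallel to the theory of classical hypergeometric series. Let $p$ be an odd prime, let $\varepsilon$ be the trivial character of $\F_p^*$, and extend all characters to $\F_p$ by zero. The series which concern us are
\[
{}_{n}F_{n-1}\left(\begin{matrix}\chi_1,&\chi_2,&\dots,&\chi_n\\ &\varepsilon,&\dots,&\varepsilon\end{matrix}\;\Big|\;1\right)_p
:=\frac{p}{p-1}\sum_{\chi}\prod_{i=1}^n\Biggl(\frac{\chi(-1)}{p}\sum_{x\in\F_p}(\chi_i\chi)(x)\,\overline{\chi}(1-x)\Biggr).
\]
On the classical side, let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a tuple of $n\ge2$ rational numbers in $(0,1)$. With $(a)_k:=a(a+1)\cdots(a+k-1)$, put
\[
A(k)=A_\alpha(k):=\frac{(\alpha_1)_k\cdots(\alpha_n)_k}{k!^n},\qquad F(\alpha)_m:=\sum_{k=0}^{m}A(k).
\]
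Writing $\Gp$ for the $p$-adic gamma function, we also put
\[
\sigma=\sigma(\alpha):=\sum_{i=1}^n(1-\alpha_i),\qquad \delta(\alpha):=\prod_{i=1}^n\Gp(1-\alpha_i).
\]
The classical series is balanced (Saalsch\"utzian) precisely when $\sigma=2$.

Since the work of Ahlgren and Ono \cite{AO}, congruences between these two kinds of series have been a standard route to supercongruences such as those conjectured by Rodriguez-Villegas \cite{R}. The characters attached to $\alpha$ are $\chi_i=\overline{\omega}^{(p-1)\alpha_i}$, where $\omega$ is the Teichm\"uller character, so they exist only if $(p-1)\alpha\in\Z^n$. McCarthy \cite{Mc1} introduced a function ${}_nG(\alpha)_p$, recalled in Section 2, which equals $(-p)^{n-1}$ times the Gaussian series at such primes and makes sense whenever $\alpha\in\Z_p^n$. (Our $n$ is his $n+1$.) In this notation the two basic results are as follows.

\begin{theorem}[Mortenson \cite{Mo}; see {\cite[Theorem 2.3]{Mc1}}]\label{thm_Mo}
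Let $(p-1)\alpha\in\Z^n$. Then ${}_nG(\alpha)_p-F(\alpha)_{p-1}$ is congruent modulo $p^2$ to $0$ if $\sigma<2$, and to $\delta(\alpha)p$ if $\sigma=2$.
\end{theorem}

\begin{theorem}[McCarthy {\cite[Theorems 2.4--2.7]{Mc1}}]\label{thm_Mc}
If $\alpha$ is $(\frac1d,1-\frac1d)$ or $(\frac12,\frac1d,1-\frac1d)$ and $p\equiv\pm1\pmod d$, then ${}_nG(\alpha)_p\equiv F(\alpha)_{p-1}\pmod{p^2}$. Moreover,
\[
{}_4G(\alpha)_p\equiv F(\alpha)_{p-1}+\delta(\alpha)p\pmod{p^3}
\]
in each of the following cases:
\begin{enumerate}
\item $\alpha=(\frac1{d_1},1-\frac1{d_1},\frac1{d_2},1-\frac1{d_2})$ and $p\equiv\pm1\pmod{d_i}$ for $i=1,2$;
\item $\alpha=(\frac1d,\frac rd,1-\frac rd,1-\frac1d)$ with $\gcd(r,d)=1$, and either $p\equiv\pm1\pmod d$, or $p\equiv\pm r$ and $r^2\equiv\pm1\pmod d$.
\end{enumerate}
\end{theorem}

Fourteen of the conjectures in \cite{R} assert that $F(\alpha)_{p-1}\equiv a_p\pmod{p^3}$, where $a_p$ is a Fourier coefficient of a newform of weight four. Following individual cases such as \cite{K, Mc2}, all fourteen were proved by Long, Tu, Yui and Zudilin \cite{LTYZ}. Roberts and Rodriguez Villegas \cite{RR} attribute the exponent $3$ to a gap in the Hodge numbers of the underlying motive. Allen, Grove, Long and Tu \cite[Theorem 2.3]{AGLT} extended Theorem \ref{thm_Mo} to other bottom line parameters, still modulo $p^2$, at split primes, and under the analogue of the condition $\sigma\le2$. For $\alpha=(\frac12,\dots,\frac12)$, Osburn and Schneider \cite{OS} expressed the Gaussian series modulo $p^3$ through harmonic sums. Costa, Kedlaya and Roe \cite{CKR} gave an algorithm which computes such character sums to any precision from expansions of $\Gp$.

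Theorems \ref{thm_Mo} and \ref{thm_Mc} raise three questions. For which parameters and primes does the congruence modulo $p^3$ hold? What happens modulo higher powers of $p$? What happens when $\sigma>2$? On the last point, McCarthy reports numerical evidence that no general formula of the same kind exists for five or more parameters with $\sigma=n/2$ \cite[Section 2]{Mc1}. We address all three questions by writing ${}_nG$ as the trace of an operator whose values at the non-negative integers are blocks of the classical series.

\section{Statement of Results}

Throughout, $p$ is an odd prime dividing no denominator of $\alpha$, and $q=p^f$. Let $\langle x\rangle=x-\lfloor x\rfloor$ and let $\alpha^{(l)}:=(\langle p^l\alpha_1\rangle,\dots,\langle p^l\alpha_n\rangle)$.

\begin{defi}[\cite{Mc1} for $q=p$, \cite{Mc3} in general]\label{def_G}
With $u_{j,l}:=\bigl\langle \frac{p^lj}{q-1}\bigr\rangle$, set
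\[
{}_nG(\alpha)_q:=\frac{1}{1-q}\sum_{j=0}^{q-2}(-1)^{jn}\prod_{l=0}^{f-1}\prod_{i=1}^n
\Gp(u_{j,l})\,\frac{\Gp\bigl(\langle\alpha_i^{(l)}-u_{j,l}\rangle\bigr)}{\Gp\bigl(\alpha_i^{(l)}\bigr)}\,(-p)^{-\lfloor\alpha_i^{(l)}-u_{j,l}\rfloor}.
\]
\end{defi}

We call $q$ \emph{admissible} for $\alpha$ if $\alpha^{(f)}$ is a permutation of $\alpha$. Every $p$ has admissible powers, and $q=p$ is admissible in Theorems \ref{thm_Mo} and \ref{thm_Mc}. The condition cannot be omitted from what follows: for $\alpha=(\frac15,\frac45)$ we have ${}_2G(\alpha)_7\equiv2$ and $F(\alpha)_6\equiv1\pmod 7$. If $\sigma$ is an integer, then so is each $\sigma(\alpha^{(l)})$, and we define
\[
J(\alpha)_q:=\frac1q\prod_{l=0}^{f-1}(-p)^{\sigma(\alpha^{(l)})}\,\delta(\alpha^{(l)}).
\]
For $\sigma=2$ we have $J(\alpha)_p=\delta(\alpha)p$. Our first result therefore contains both Theorem \ref{thm_Mo} and Theorem \ref{thm_Mc}.

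\begin{theorem}\label{thm_one}
Let $q$ be admissible for $\alpha$. Then
\begin{alignat*}{2}
{}_nG(\alpha)_q&\equiv F(\alpha)_{q-1}\pmod{p^2}&\qquad&\text{if }\sigma<2,\\
{}_nG(\alpha)_q&\equiv F(\alpha)_{q-1}+J(\alpha)_q\pmod{p^3}&&\text{if }\sigma=2.
\end{alignat*}
\end{theorem}

This is the first member of a sequence of congruences which needs no condition on $\sigma$. For $N\ge1$ we truncate the classical series after $Nq$ terms and weight each block of $q$ terms by a Lagrange polynomial:
\[
T_N(\alpha)_q:=\sum_{m=0}^{N-1}\frac1{A(m)}\sum_{k=mq}^{mq+q-1}A(k)\prod_{\substack{0\le l<N\\ l\ne m}}\frac{k-l}{m-l}.
\]
Thus $T_1(\alpha)_q=F(\alpha)_{q-1}$.

\begin{theorem}\label{thm_all}
Let $q$ be admissible for $\alpha$ and let $N\ge1$. Then
\[
{}_nG(\alpha)_q\equiv T_N(\alpha)_q+\frac{q^n}{q-1}\pmod{p^N}.
\]
Suppose also that $p\ge N+2$. If $N>\sigma-1$, then this congruence holds modulo $p^{N+1}$. If $N=\sigma-1$, then
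\[
{}_nG(\alpha)_q\equiv T_N(\alpha)_q+\frac{q^n}{q-1}+J(\alpha)_q\pmod{p^{N+2}}.
\]
\end{theorem}

The exponent supplied by Theorem \ref{thm_all} is
\[
e=e(N,\sigma):=\begin{cases}N&\text{if }N<\sigma-1,\\ N+2&\text{if }N=\sigma-1,\\ N+1&\text{if }N>\sigma-1.\end{cases}
\]
We show that it cannot be increased, even if an arbitrary multiple of $\delta(\alpha)$ is allowed as a correction term. Fix $n$ and a rational number $\sigma\in(0,n)$. For a prime $p$ with $(p-1)\sigma\in\Z$, let $X_p$ be the set of $\alpha\in(0,1)^n$ with $(p-1)\alpha\in\Z^n$ and $\sigma(\alpha)=\sigma$. If $n$ is even and $\sigma=n/2$, let $Y_p\subset X_p$ consist of the tuples paired as in Theorem \ref{thm_Mc}, that is, with $\alpha_1+\alpha_2=\dots=\alpha_{n-1}+\alpha_n=1$.

\begin{theorem}\label{thm_sharp}
Fix $n\ge3$, $\sigma$ and $N\ge1$, and choose $c_p\in\Z_p$ arbitrarily for each $p$. The proportion of $\alpha\in X_p$ such that
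\begin{equation}\label{for_better}
{}_nG(\alpha)_p\equiv T_N(\alpha)_p+\frac{p^n}{p-1}+c_p\,\delta(\alpha)\pmod{p^{e+1}}
\end{equation}
tends to $0$ as $p\to\infty$. If $n$ is even, $\sigma=n/2$ and $e<n$, the same is true with $Y_p$ in place of $X_p$.
\end{theorem}

Taking $N=1$ determines the range of validity of Theorems \ref{thm_Mo} and \ref{thm_Mc}.

\begin{cor}\label{cor_sharp}
Fix $n\ge4$ and $\sigma$, and choose $c_p\in\Z_p$ arbitrarily. For a proportion of $\alpha\in X_p$ tending to $1$, the congruence ${}_nG(\alpha)_p\equiv F(\alpha)_{p-1}+c_p\,\delta(\alpha)$ fails modulo $p^3$ if $\sigma<2$, modulo $p^4$ if $\sigma=2$, and modulo $p^2$ if $\sigma>2$. The same holds for $Y_p$.
\end{cor}

\noindent The case $\sigma=n/2$, $n\ge5$, proves a precise form of McCarthy's numerical observation, and Theorem \ref{thm_all} provides the substitute for the missing formula.

For balanced series we can reach the modulus $p^4$ with sums of only $q$ terms, if we also use the reciprocal series
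\[
A^*(k):=\frac{q^n\,k!^n}{(2-\alpha_1)_k\cdots(2-\alpha_n)_k},\qquad F^*(\alpha)_{q-1}:=\sum_{k=0}^{q-1}A^*(k).
\]
For $\alpha=(1-\frac1n,\dots,1-\frac1n)$, where $\sigma=1$, this sum was studied in \cite{DFLST, WP}.

\begin{theorem}\label{thm_four}
Let $n\ge4$, $\sigma=2$ and $p\ge5$, let $q$ be admissible for $\alpha$, and put $\nu:=\frac12\sum_i(1-\alpha_i)^2$. Then
\begin{equation}\label{for_four}
\nu\bigl({}_nG(\alpha)_q-J(\alpha)_q\bigr)\equiv\sum_{k=0}^{q-1}(k+1)\Bigl[(\nu-k)A(k)+(\nu+k)A^*(k)\Bigr]\pmod{p^4}.
\end{equation}
Both $F(\alpha)_{q-1}$ and $F^*(\alpha)_{q-1}$ are congruent to ${}_nG(\alpha)_q-J(\alpha)_q$ modulo $p^3$. If $n=4$, $q=p$ and $\nu\in\Z_p^*$, then at least one of these two congruences fails modulo $p^4$.
\end{theorem}

In the fourteen cases of Rodriguez-Villegas every $p>5$ is admissible, and ${}_4G(\alpha)_p-\delta(\alpha)p=a_p$ by \cite[Theorem 2]{LTYZ} and the Gross--Koblitz formula. So (\ref{for_four}) gives $\nu a_p$ modulo $p^4$ in each case. We record the case which motivated \cite{Mc1}.

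\begin{cor}
Let $\alpha=(\frac15,\frac25,\frac35,\frac45)$ and let $a_p$ be the coefficients of the associated newform of weight four and level $25$. For $p>5$,
\[
3a_p\equiv\sum_{k=0}^{p-1}(k+1)(3-5k)\frac{(\frac15)_k(\frac25)_k(\frac35)_k(\frac45)_k}{k!^4}
+p^4\sum_{k=0}^{p-1}\frac{(k+1)(3+5k)\,k!^4}{(\frac65)_k(\frac75)_k(\frac85)_k(\frac95)_k}\pmod{p^4}.
\]
\end{cor}

\noindent For $p=7$ this reads $3\cdot6\equiv746+1673\pmod{2401}$.

We stress that $\alpha$ varies with $p$ in Theorem \ref{thm_sharp}. For an individual $\alpha$, our only sharpness result is the last assertion of Theorem \ref{thm_four}. The individual problem is of a different nature. For example, if $\alpha=(\frac12,\dots,\frac12)$ and $n=6$, then by \cite{FOP, OSZ} the congruence ${}_6G(\alpha)_p\equiv F(\alpha)_{p-1}$ fails modulo $p^2$ exactly when $p$ is an ordinary prime for $\eta(2z)^4\eta(4z)^4$.

Section 3 constructs the operator and establishes its properties. Theorems \ref{thm_one}, \ref{thm_all}, \ref{thm_sharp} and \ref{thm_four} are then proved in Section 4.

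\section{Preliminaries}

We write $[x^k]g$ for the coefficient of $x^k$ in $g$. We also put $\ff{x}{k}:=x(x-1)\cdots(x-k+1)$ and $\nabla g(x):=g(x+1)-g(x)$.

\subsection{$p$-adic preliminaries}
The function $\Gp:\Z_p\to\Z_p^*$ is continuous, $\Gp(0)=1$, and
\begin{equation}\label{for_Gp}
\frac{\Gp(x+1)}{\Gp(x)}=\begin{cases}-x&\text{if }x\in\Z_p^*,\\-1&\text{otherwise,}\end{cases}
\qquad\quad \Gp(x)\Gp(1-x)=(-1)^{x_0},
\end{equation}
where $x_0\in\{1,\dots,p\}$ is congruent to $x$ (see \cite{Ko}).

In this subsection $\alpha$ is any element of $\Z_p^n$. Write
\[
\alpha_i=1+b_i+p(\alpha_i'-1),\qquad b_i\in\{0,\dots,p-1\},\quad \alpha_i'\in\Z_p.
\]
The map $\alpha\mapsto\alpha'$ is Dwork's dash operation \cite{D}. To $b=(b_1,\dots,b_n)$ we attach the polynomial
\begin{equation}\label{for_Q}
Q_b(y):=\prod_{i=1}^n(y+1)_{b_i},\qquad \deg Q_b=p\,\sigma(\alpha')-\sigma(\alpha).
\end{equation}
Note that $Q_b(0)$ is a unit. For $0\le j\le p-1$ define $\pi_j,\theta_j\in\Z_p[y]$ by
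\[
\pi_j(y):=\frac1{(p-1)!}\prod_{\substack{j<l\le j+p\\ l\ne p}}(y+l)=1-y^{p-1}+p\,\theta_j(y).
\]
Parts (1) and (2) of the next lemma are a form of Dwork's reduction formula; compare \cite[Lemma 2]{LTYZ}.

\begin{lemma}\label{lem_W}
There is a series $W_{\alpha,0}\in\Z_p[[y]]$, with coefficients continuous in $\alpha$, such that the series
\[
W_{\alpha,j}(y):=W_{\alpha,0}(y)\prod_{i=1}^n\frac{(\alpha_i+y)_j}{(1+y)_j}\in\Z_p[[y]],\qquad 0\le j\le p-1,
\]
have the following properties.
\begin{enumerate}
\item For $x\in\Z_p$,
\[
W_{\alpha,j}(px)=\prod_{i=1}^n\frac{-\Gp(\alpha_i+px+j)}{\Gp(\alpha_i)\,\Gp(1+px+j)}\prod_{i:\ j+b_i\ge p}p(x+\alpha_i').
\]
\item $A_\alpha(pm+j)=A_{\alpha'}(m)\,W_{\alpha,j}(pm)$ for integers $m\ge0$.
\item $W_{\alpha,j}(y)\equiv(1-y^{p-1})^{-\sigma(\alpha')}\,Q_b(y+j)/Q_b(0)\pmod p$.
\item Let $\widetilde Q(y):=\prod_i(y+\alpha_i-b_i)_{b_i}$, which is congruent to $Q_b$ modulo $p$. Then
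\[
W_{\alpha,j}(y)\equiv\bigl(1-p\,\sigma(\alpha')\,\theta_j(y)\bigr)\,\widetilde Q(y+j)/\widetilde Q(0)\pmod{(p^2,\,y^{p-2})}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All statements are multiplicative in the parameters, so we take $n=1$ and $\alpha=a$. For a positive integer $a$ let $W_{a,0}(y):=\prod_{0<l<a,\ p\nmid l}(1+y/l)$. By (\ref{for_Gp}) it satisfies (1) with $j=0$. The ring $\Z_p[[y]]$ is compact for coefficientwise convergence, evaluation at a point of $p\Z_p$ is continuous, and a series is determined by its values on $p\Z_p$. As $\Gp$ is continuous, $a\mapsto W_{a,0}$ therefore extends continuously to $\Z_p$, and (1) persists for $j=0$. The case of general $j$ follows from (\ref{for_Gp}). Part (2) follows from the identity $(a)_{pm}=(-p)^m(a')_m\Gp(a+pm)/\Gp(a)$, applied to $a$ and to $1$.

By continuity it suffices to prove (3) and (4) when $a=1+b+pm$ with an integer $m\ge0$. Then $m=-\sigma(a')$, and grouping the factors into blocks of length $p$ gives
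\[
W_{a,j}(y)=\frac{(y+j+1+pm)_b}{(1+pm)_b}\prod_{s=0}^{m-1}\frac{\pi_j(y+ps)}{\pi_0(ps)}.
\]
Here $\pi_0(ps)\equiv\pi_0(0)=1\pmod{p^2}$. Also $\pi_j(y+ps)$ is congruent to $1-y^{p-1}$ modulo $p$, and to $1+p\,\theta_j(y)$ modulo $(p^2,y^{p-2})$. This gives (3) and (4).
\end{proof}

Let $\cO$ be the ring of series in $\Z_p[[x]]$ whose coefficients tend to zero. Define $\phi_\alpha:\cO\to\cO$ by
\[
\phi_\alpha g(x):=\sum_{j=0}^{p-1}W_{\alpha,j}(px)\,g(px+j).
\]
It does not depend on the order of the $\alpha_i$. The right side lies in $\Z_p[[px]]$, so
\begin{equation}\label{for_basic}
[x^k]\,\phi_\alpha g\in p^k\Z_p\qquad(k\ge0).
\end{equation}
The function $\phi_\alpha1$ is the perturbed sum which is shown to be constant modulo $p^3$, in the fourteen cases, in \cite[Lemma 5]{LTYZ}; see also \cite{Ba}.

\subsection{A Trace Formula}
Now let $\alpha$ be as in Section 2 and let $q$ be admissible. Then $(\alpha^{(l)})'=\alpha^{(l-1)}$. Put
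\[
\Phi:=\phi_{\alpha^{(1)}}\circ\phi_{\alpha^{(2)}}\circ\dots\circ\phi_{\alpha^{(f)}}.
\]
For $0\le j<q$ write $j=\sum_{l=1}^fj_lp^{f-l}$ in base $p$, and set $x_0:=x$ and $x_l:=px_{l-1}+j_l$. Then
\begin{equation}\label{for_K}
\Phi g(x)=\sum_{j=0}^{q-1}K_j(x)\,g(qx+j),\qquad K_j(x):=\prod_{l=1}^fW_{\alpha^{(l)},j_l}(px_{l-1})\in\cO.
\end{equation}
By Lemma \ref{lem_W} (2), for integers $m\ge0$,
\begin{equation}\label{for_block}
K_j(m)=\frac{A(qm+j)}{A(m)},\qquad \Phi g(m)=\frac1{A(m)}\sum_{k=mq}^{mq+q-1}A(k)g(k).
\end{equation}
The first step of the next proof is the familiar fixed point formula for a weighted composition operator, as in \cite{Ru}.

\begin{prop}\label{prop_trace}
We have $K_{q-1}(-1)=q^n$ and
\[
{}_nG(\alpha)_q=\frac{q^n}{q-1}+\sum_{k\ge0}[x^k]\,\Phi x^k.
\]
\end{prop}

\begin{proof}
For $K\in\cO$,
\[
\sum_{k\ge0}[x^k]\,K(x)(qx+j)^k=\sum_{l\ge0}\bigl([x^l]K\bigr)\,j^l\sum_{k\ge l}\binom klq^{k-l}=\frac1{1-q}\,K\Bigl(\frac j{1-q}\Bigr).
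\]
It thus suffices to show that $K_j(\frac j{1-q})$ is the $j$-th summand in Definition \ref{def_G} for $j\le q-2$, and is $q^n$ for $j=q-1$. At $x=\frac j{1-q}$ we have $x_l=-u_l$, where $u_l=u_{j,l}$ if $j\le q-2$ and $u_l=1$ if $j=q-1$. We apply Lemma \ref{lem_W} (1). Since $1-u_l\equiv1+j_l\pmod p$, we have $-1/\Gp(1-u_l)=(-1)^{j_l}\Gp(u_l)$. Also $\sum_lj_l\equiv j\pmod2$.

Fix $i$ and $l$, and put
\[
v:=\alpha_i^{(l)}-u_l,\qquad w:=\alpha_i^{(l-1)}-u_{l-1},\qquad c:=p\alpha_i^{(l-1)}-\alpha_i^{(l)}\in\{0,\dots,p-1\}.
\]
Then $v,w\in(-1,1)$ and $pw=v+c-j_l$. Let $\gamma(t):=pt$ for $t<0$ and $\gamma(t):=1$ for $t\ge0$. We claim that
\begin{equation}\label{for_telescope}
\Gp(\langle v\rangle)\,(-p)^{-\lfloor v\rfloor}\,\frac{\gamma(w)}{\gamma(v)}=\begin{cases}\Gp(v)&\text{if }j_l\le c,\\ pw\,\Gp(v)&\text{if }j_l>c.\end{cases}
\end{equation}
If $j_l\ne c$, then $v$ is a unit, so the left side is $\gamma(w)\Gp(v)$ by (\ref{for_Gp}); and $w<0$ exactly when $j_l>c$. If $j_l=c$, then $v=pw$. The claim is then trivial for $v\ge0$, and for $v<0$ the left side is $p\,\Gp(v)w/v=\Gp(v)$.

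The right side of (\ref{for_telescope}) is the factor occurring in Lemma \ref{lem_W} (1). The product of $\gamma(w)/\gamma(v)$ over all $i$ and $l$ is $1$, because $u_f=u_0$ and $\alpha^{(f)}$ is a permutation of $\alpha$. Hence
\[
K_j\Bigl(\frac j{1-q}\Bigr)=(-1)^{jn}\prod_{l=1}^{f}\prod_{i=1}^n\Gp(u_l)\frac{\Gp(\langle\alpha_i^{(l)}-u_l\rangle)}{\Gp(\alpha_i^{(l)})}(-p)^{-\lfloor\alpha_i^{(l)}-u_l\rfloor}.
\]
This is the required summand if $j\le q-2$. If $j=q-1$, each of the $nf$ factors equals $p$.
\end{proof}

\subsection{Power Sums}
The vanishing of power sums over $\F_p$ was used in this context by Mortenson \cite{Mo} and in \cite[Section 3.2]{Mc1}. We need it in the following form. For $0\le k\le p-1$ and $g\in\F_p[y]$, let
\[
\lambda_k(g):=[y^k]\sum_{j=0}^{p-1}g(y+j).
\]
We apply $\lambda_k$ to elements of $\cO$ by first reducing them modulo $p$. Clearly $\lambda_k(\nabla g)=0$.

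\begin{lemma}\label{lem_lambda}
If $\deg g<p(k+1)-1$, then $\lambda_k(g)=0$. If $\deg g=p(k+1)-1$, then $\lambda_k(g)\ne0$.
\end{lemma}

\begin{proof}
Write $g=\sum_lg_l(y)(y^p-y)^l$ with $\deg g_l<p$. The polynomial $y^p-y$ is invariant under translation by $\F_p$, and $\sum_jg_l(y+j)$ is the constant $-[y^{p-1}]g_l$. Hence $\lambda_k(g)=(-1)^{k+1}[y^{p-1}]g_k$.
\end{proof}

By Lemma \ref{lem_W} (3),
\begin{equation}\label{for_modp}
p^{-k}[x^k]\,\phi_\alpha g\equiv\frac{\lambda_k(Q_bg)}{Q_b(0)}+\begin{cases}0&\text{if }k\le p-2,\\ \sigma(\alpha')\,\phi_\alpha g(0)&\text{if }k=p-1\end{cases}\pmod p.
\end{equation}

\begin{prop}\label{prop_gain}
Let $\sigma-1<k\le p-1$ and let $g\in\Z_p[x]$ have degree at most $k$. If $k=p-1$, assume also that $\Phi g(0)\equiv0\pmod p$. Then $[x^k]\,\Phi g\equiv0\pmod{p^{k+1}}$.
\end{prop}

\begin{proof}
Put $g_f:=g$ and $g_{l-1}:=\phi_{\alpha^{(l)}}g_l$, so that $g_0=\Phi g$. Let $Q^{(l)}$ be the polynomial (\ref{for_Q}) attached to $\alpha^{(l)}$, and let $\sigma_l:=\sigma(\alpha^{(l)})$. Set $k_0=k_f:=k$, and $k_l:=0$ for $0<l<f$. By (\ref{for_basic}), the reduction of $g_l$ has degree at most $k_l$.

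Suppose that the conclusion fails. Then $\lambda_k(Q^{(1)}g_1)\ne0$ by (\ref{for_modp}). So $g_1,\dots,g_{f-1}$ reduce to non-zero constants, and (\ref{for_modp}) shows that $\lambda_{k_{l-1}}(Q^{(l)}g_l)\ne0$ for all $1\le l\le f$. By Lemma \ref{lem_lambda} and (\ref{for_Q}), we get $p\sigma_{l-1}-\sigma_l+k_l\ge p(k_{l-1}+1)-1$, that is,
\[
k_l+1-\sigma_l\ge p\,(k_{l-1}+1-\sigma_{l-1}).
\]
Therefore $k+1-\sigma\ge q\,(k+1-\sigma)$, which contradicts $k+1>\sigma$.
\end{proof}

For the sharpness results we need the next $p$-adic digit. Fix $\sigma\in\Z_p$ and $0\le k\le p-3$. For $g\in\Z_p[y]$ of degree at most $p(k+1)-2$, let
\[
\mu_k(g):=\frac1p\,[y^k]\sum_{j=0}^{p-1}\bigl(1-p\sigma\theta_j(y)\bigr)g(y+j)\ \bmod p.
\]
By Lemma \ref{lem_lambda} this is a well-defined $\Z_p$-linear map to $\F_p$, so it depends only on $g$ modulo $p$. If $\sigma(\alpha')=\sigma$ and $\deg(Q_bg)\le p(k+1)-2$, then Lemma \ref{lem_W} (4) gives
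\begin{equation}\label{for_modp2}
[x^k]\,\phi_\alpha g\equiv p^{k+1}\mu_k(Q_bg)/Q_b(0)\pmod{p^{k+2}}.
\end{equation}

\begin{lemma}\label{lem_mu}
If $g(0)=0$ and $\deg g\le p(k+1)-1$, then $\mu_k(\nabla g)=(k+1-\sigma)\,[y^{k+1}]g$.
\end{lemma}

\begin{proof}
First, $\sum_j\nabla g(y+j)=g(y+p)-g(y)\equiv p\,g'(y)\pmod{p^2}$, which contributes $(k+1)[y^{k+1}]g$. Next we work modulo $(p,y^{p-2})$. The identities $\pi_j=\pi_{j-1}\bigl(1+\frac p{y+j}\bigr)$ and $\pi_{p-1}(y)=\pi_0(y+p)$ give $\theta_j-\theta_{j-1}\equiv\frac1{y+j}$ and $\theta_{p-1}\equiv\theta_0$. Writing $g=yg_1$ and summing by parts, we obtain
\[
\sum_{j=0}^{p-1}\theta_j(y)\,\nabla g(y+j)\equiv-\sum_{j=1}^{p-1}g_1(y+j).
\]
The coefficient of $y^k$ on the right is $[y^k]g_1-\lambda_k(g_1)$, which is $[y^{k+1}]g$ by Lemma \ref{lem_lambda}.
\end{proof}

\subsection{A Residue Identity}
Residue sums of rational functions lie behind the harmonic sum identities used in \cite{Mc1, OSZ, LTYZ}. Here they give an exact eigenvalue of $\Phi$. For $\alpha\in\Z^n$ the function
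\[
R_\alpha(x):=\prod_{i=1}^n\frac{\Gamma(x+\alpha_i)}{\Gamma(x+1)}=x^{-\sigma}\sum_{l\ge0}r_l(\alpha)\,x^{-l}
\]
is a quotient of monic polynomials with integer roots, so the coefficients $r_l(\alpha)$ of its expansion at infinity are integers. Taking logarithms and using the formulas for sums of powers, we see that $r_l$ is a polynomial in $\alpha$ over $\Q$. It therefore maps $\Z_p^n$ to $\Z_p$. We have
\[
r_0=1,\qquad r_1=-\kappa,\qquad\text{where }\ \kappa:=\tfrac12\sum_{i=1}^n\alpha_i(1-\alpha_i).
\]
Put $r_l:=0$ for $l<0$. For $\alpha\in\Z_p^n$ with $\sigma\in\Z$, define $\rho_\alpha:\cO\to\Z_p$ by
\[
\rho_\alpha(g):=\sum_{k\ge0}r_{k+1-\sigma}(\alpha)\,[x^k]g.
\]

\begin{prop}\label{prop_res}
If $\alpha\in\Z_p^n$ and $\sigma(\alpha)\in\Z$, then
\[
\rho_{\alpha'}(\phi_\alpha g)=p^{-1}(-p)^{\sigma(\alpha')}\delta(\alpha)\,\rho_\alpha(g).
\]
In particular, if $\alpha$ is as in Section 2, $\sigma\in\Z$ and $q$ is admissible, then $\rho_\alpha(\Phi g)=J(\alpha)_q\,\rho_\alpha(g)$.
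\end{prop}

\begin{proof}
We may approximate $\alpha$ by integer tuples with the same $\sigma$ and the same $b$. By (\ref{for_Q}) these also have the same $\sigma':=\sigma(\alpha')$. Both sides are continuous along such approximations, by (\ref{for_basic}), so we assume that $\alpha\in\Z^n$. Then $\rho_\alpha(g)$ is the sum of the residues of $gR_\alpha$ at the integers. Indeed, this holds for polynomials $g$ by the residue theorem, and on $\cO$ by continuity.

For $a\in\Z$ and large integers $m$ we have $\Gamma(pm+a)=(-1)^{pm+a}p^{m+a'-1}\Gamma(m+a')\Gp(pm+a)$. Hence
\[
\frac{R_\alpha(pm)}{R_{\alpha'}(m)}=(-1)^{\sigma}p^{-\sigma'}\prod_{i=1}^n\frac{\Gp(\alpha_i+pm)}{\Gp(1+pm)}.
\]
Now $-1/\Gp(\alpha_i)=(-1)^{b_i}\Gp(1-\alpha_i)$ and $\sigma+\sum_ib_i=p\sigma'$. So Lemma \ref{lem_W} (1) gives
\[
W_{\alpha,j}(px)\,R_{\alpha'}(x)=(-p)^{\sigma'}\delta(\alpha)\,R_\alpha(px+j)
\]
for $j=0$ and all large integers $x$, hence identically in $x$. The case of general $j$ follows from the definition of $W_{\alpha,j}$. Multiply by $g(px+j)$, sum over $j$, and add the residues at the integers. Each integer is uniquely of the form $px+j$, and the substitution divides each residue by $p$. This proves the first assertion. Applying it $f$ times gives the second.
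\end{proof}

\subsection{Contiguous Parameters}
The two lemmas of this subsection are used only for the sharpness results. Fix $N\ge0$. For $b\in\Z_{\ge0}^n$ and $m\ge0$, put $t_i:=b_i+1$ and
\[
V_b(y):=\ff yN\,Q_b(y),\qquad D_m(y):=(y+1)^m\prod_{i=1}^n(y+t_i)-y^{m+n-1}(y-N).
\]
Then $\deg D_m\le m+n-1$, and
\begin{equation}\label{for_exact}
V_bD_m=\nabla\bigl(y^{m+n-1}\,\ff y{N+1}\,Q_b\bigr).
\end{equation}
The polynomial in parentheses is divisible by $y^{m+n}$ and has degree $\deg V_b+m+n$.

\begin{lemma}\label{lem_descent}
Let $M\ge n$, and let $\Lambda$ be a linear form on the polynomials over $\F_p$ of degree at most $L$. Assume that $\Lambda(\nabla g)=0$ whenever $y^M\mid g$ and $\deg g\le L+1$. Suppose that $b_i<p-N$ for all $i$ and that $\deg V_b+M-2\le L$. If $\Lambda$ vanishes on all multiples of $V_b$ in its domain, then it vanishes on all multiples of $\ff yN$ in its domain.
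\end{lemma}

\begin{proof}
Suppose that $b_i\ge1$, and let $b^-$ be obtained from $b$ by lowering $b_i$ by one. Then $V_b=(y+b_i)V_{b^-}$. By (\ref{for_exact}), $\Lambda$ vanishes on $V_{b^-}D_{M-n}$, where $D_{M-n}$ is formed with $b^-$. Since
\[
D_{M-n}(-b_i)=(-b_i)^{M-1}(b_i+N)\ne0,
\]
this polynomial and the multiples of $V_b$ span all multiples of $V_{b^-}$ of degree at most $L$. We repeat this step until $b=0$.
\end{proof}

Now regard $t=(t_1,\dots,t_n)$ as indeterminates. Fix $M\ge n\ge3$ and $h\ge1$, and put $H:=h(M-1)$. For $0\le c\le M-1$ let $t^{(c)}:=t+(hc,H-hc,0,\dots,0)$. We consider two families of polynomials:
\begin{align}
S_c(y)&=(y+t_1)_{hc}\,(y+t_2)_{H-hc},\label{for_S1}\\
S_c(y)&=(y+t_1)_{hc}\,(y+t_2)_{H-hc}\Biggl(y+\binom N2-\sum_{i=1}^n\binom{t_i^{(c)}}2\Biggr).\label{for_S2}
\end{align}
In both families $\deg_y(S_c-S_0)<H$. For (\ref{for_S2}) this is because the coefficient of $y^H$ is $\binom N2-\sum_i\binom{t_i}2$ for every $c$. For either family, let $\Delta_h(t)\in\Q[t]$ be the determinant of the coefficients of the following $H$ polynomials of degree less than $H$:
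\begin{equation}\label{for_list}
S_c-S_0\quad(1\le c\le M-1),\qquad D_m\quad(M-n\le m\le H-n).
\end{equation}

\begin{lemma}\label{lem_det}
The polynomial $\Delta_h$ does not vanish identically on any real hyperplane on which $\sum_it_i$ is constant. If $n$ is even and $M=n$, then it does not vanish identically on any real affine space defined by fixing $t_1+t_2,\ t_3+t_4,\ \dots,\ t_{n-1}+t_n$.
\end{lemma}

\begin{proof}
Let $t^0$ be a point of the space. Let $u$ be a real vector parallel to it, with non-zero entries and $u_1\ne u_2$. As $\sum_iu_i=0$, the polynomial $P(z):=\prod_i(z+u_i)-z^n$ has degree $n-2$, with leading coefficient $-\frac12\sum_iu_i^2$. Put $\zeta(z):=(z+u_1)/(z+u_2)$. Substitute $t=t^0+su$ and $y=sz$ in (\ref{for_list}), and let $s\to\infty$. We divide $D_m$ by $s^{m+n}$, and we divide $S_c-S_0$ by $s^H$ for (\ref{for_S1}) and by $-\frac12s^{H+2}\sum_iu_i^2$ for (\ref{for_S2}). The limits are
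\[
(z+u_2)^H\bigl(\zeta(z)^{hc}-1\bigr)\quad(1\le c\le M-1),\qquad z^mP(z)\quad(M-n\le m\le H-n).
\]
It suffices to choose $u$ so that these are linearly independent.

A linear relation takes the form
\[
(z+u_2)^H\,U\bigl(\zeta(z)^h\bigr)=z^{M-n}P(z)\,r(z),\qquad\deg U\le M-1,\quad\deg r\le H-M.
\]
The right side has degree at most $H-2$, so $U(\zeta^h)$ vanishes to order at least two at $\infty$. It also vanishes, with multiplicity, at the $M-2$ roots of $z^{M-n}P(z)$, none of which is $-u_1$ or $-u_2$. Let $\Omega$ be the set consisting of these roots and $\infty$. The map $\zeta^h$ is unramified on $\Omega$. If it is also injective on $\Omega$, then $U$ has at least $M$ zeros, and the relation is trivial. To arrange injectivity, note that $\zeta$ is injective and that $w\mapsto w^h$ is injective near $1$.

In the first case take $u=(1+\epsilon,1-\epsilon,\frac{-2}{n-2},\dots,\frac{-2}{n-2})$. As $\epsilon\to0$ the set $\Omega$ stays away from $-1$, so $\zeta=1+2\epsilon/(z+u_2)$ tends to $1$ on $\Omega$.

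In the second case take $u=(\epsilon,-\epsilon,1,-1,\dots,1,-1)$, so that $P(z)=(z^2-\epsilon^2)(z^2-1)^{n/2-1}-z^n$ with $n\ge4$. As $\epsilon\to0$, exactly two roots $\pm z_0$ tend to $0$, and $\zeta\to1$ at the other points of $\Omega$. From $P(z_0)=0$ we get $\epsilon^2/z_0^2\to1$. Thus $\zeta$ tends to $0$ at one of $\pm z_0$ and to $\infty$ at the other.

In both cases $\zeta^h$ is injective on $\Omega$ for small $\epsilon>0$.
\end{proof}

\section{Proofs}

We abbreviate ${}_nG(\alpha)_q$, $T_N(\alpha)_q$, $J(\alpha)_q$ and $\rho_\alpha$ to $G$, $T_N$, $J$ and $\rho$. The plan is to compute the trace in Proposition \ref{prop_trace} in the basis of falling factorials. The first $N$ diagonal entries add up to $T_N$, and the results of Sections 3.3 and 3.4 control the others.

\begin{proof}[Proof of Theorem \ref{thm_all}]
Every $g\in\cO$ has an expansion $g=\sum_kC_k(g)\,\ff xk$. Here
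\begin{equation}\label{for_Stirling}
C_k(g)=\sum_{l\ge k}\genfrac\{\}{0pt}{}{l}{k}\,[x^l]g,
\end{equation}
where the braces denote Stirling numbers of the second kind. Put $B_k:=C_k(\Phi\ff xk)$, which lies in $p^k\Z_p$ by (\ref{for_basic}). Modulo $p^r$, the operator $\Phi$ preserves the polynomials of degree less than $r$. Its trace there is both $\sum_{k<r}B_k$ and $\sum_{k<r}[x^k]\Phi x^k$. So Proposition \ref{prop_trace} gives $G=\frac{q^n}{q-1}+\sum_{k\ge0}B_k$.

The polynomial $\Pi g:=\sum_{k<N}C_k(g)\,\ff xk$ interpolates $g$ at $0,\dots,N-1$. Consider the trace of $\Pi\Phi$ on the polynomials over $\Q_p$ of degree less than $N$. In the basis $\ff xk$ it is $\sum_{k<N}B_k$. In the Lagrange basis it is $T_N$, by (\ref{for_block}). Hence
\begin{equation}\label{for_tail}
G-T_N-\frac{q^n}{q-1}=\sum_{i\ge N}B_i,
\end{equation}
which proves the first assertion.

If $N\ne\sigma-1$, let $\mathcal E$ be the left side of (\ref{for_tail}), and put $k:=N$ and $E:=\ff xN$. If $N=\sigma-1$, let $\mathcal E$ be the left side of (\ref{for_tail}) minus $J$, and put
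\[
k:=N+1,\qquad E:=\ff x{N+1}+\tau\,\ff xN,\qquad\tau:=\kappa+\binom{N+1}2.
\]
In the latter case $\rho(\ff xi)$ is $0$ for $i<N$, is $1$ for $i=N$, and is $-\tau$ for $i=N+1$. So Proposition \ref{prop_res} gives
\[
J=\rho(\Phi\ff xN)=B_N-\tau\,C_{N+1}(\Phi\ff xN)+\sum_{i>N+1}\rho(\ff xi)\,C_i(\Phi\ff xN).
\]
In both cases, (\ref{for_Stirling}) and (\ref{for_tail}) now yield
\begin{equation}\label{for_error}
\mathcal E=[x^k]\,\Phi E+\sum_{l>k}[x^l]\,\Phi g_l
\end{equation}
for certain $g_l\in\Z_p[x]$ with $\deg g_l\le l$. The sum over $l$ is divisible by $p^{k+1}$.

Suppose that $N\ge\sigma-1$ and $p\ge N+2$. Then $k>\sigma-1$ and $e=k+1$. If $k\le p-2$, Proposition \ref{prop_gain} shows that $p^e\mid\mathcal E$, as required.

The remaining case is $k=\sigma=N+1=p-1$. Proposition \ref{prop_gain} applies once we know that $\Phi E\equiv0\pmod p$. The first operator to act in $\Phi$ is $\phi_\alpha$, so by (\ref{for_basic}) and (\ref{for_modp}) it is enough to check that $Q_b(j)E(j)\equiv0\pmod p$ for $0\le j\le p-1$. We have $E(j)=0$ for $j\le p-3$. By (\ref{for_Q}), $\sum_ib_i\equiv-\sigma\equiv1\pmod p$, so some $b_i$ is positive and $Q_b(p-1)\equiv0$. If some $b_i\ge2$, then $Q_b(p-2)\equiv0$. Otherwise
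\[
\kappa\equiv-\sum_i\binom{b_i+1}2=-\sum_ib_i\equiv-1\pmod p,
\]
and so $\tau\equiv-1+\binom{p-1}2\equiv0$ and $E(p-2)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Take $N=1$ in Theorem \ref{thm_all}; every odd prime satisfies $p\ge N+2$. The term $q^n/(q-1)$ may be dropped, since $n\ge2$ in general and $n\ge3$ when $\sigma=2$.
\end{proof}

The next proof uses Szemer\'edi's theorem \cite{Sz}: given $M$ and $\eta>0$, there is an $h_0$ such that any set of at least $\eta h_0$ among $h_0$ consecutive integers contains an arithmetic progression of length $M$. The idea of applying it to the zeros of recurrent sequences goes back to B\'ezivin \cite{Be}.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Let $p$ be large in terms of $n$, $\sigma$ and $N$. The elements of $X_p$ are given by $\alpha_i=1-\frac{b_i}{p-1}$, where $1\le b_i\le p-2$ and $\sum_ib_i=(p-1)\sigma$. These $b_i$ agree with those of Section 3.1, and $\alpha'=\alpha$. Put $d:=n-1$ when working with $X_p$, and $d:=n/2$ when working with $Y_p$. The set in question has $\gg p^d$ elements. Only $O(p^{d-1})$ of them have some $b_i\ge p-N$, and we discard these.

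We keep $k$, $E$ and $\mathcal E$ from the proof of Theorem \ref{thm_all}, writing $E_b$ for the reduction of $E$ modulo $p$. Let $\Lambda:=\lambda_k$ if $N<\sigma-1$, and $\Lambda:=\mu_k$ otherwise. In the second case $(p-1)(k+1-\sigma)\ge1$, so $\deg(Q_bE_b)=(p-1)\sigma+k\le p(k+1)-2$. In that case, too, the sum over $l$ in (\ref{for_error}) is divisible by $p^{k+2}$, by Proposition \ref{prop_gain}. Since $\delta(\alpha)\equiv\prod_i\Gp(-b_i)=1/Q_b(0)\pmod p$, it follows from (\ref{for_modp}) and (\ref{for_modp2}) that in all cases
\[
\mathcal E\equiv p^e\,\delta(\alpha)\,\Lambda(Q_bE_b)\pmod{p^{e+1}}.
\]
Neither $\Lambda$ nor (when it occurs) $J/\delta(\alpha)$ depends on $b$. Therefore $\Lambda(Q_bE_b)$ is constant on the set $Z$ of those remaining $b$ which satisfy (\ref{for_better}). We must show that $|Z|=o(p^d)$.

Let $M:=\max(n,e+1)$ and $L:=(p-1)\sigma+N-1$. Then $\Lambda(\nabla g)=0$ whenever $y^M\mid g$ and $\deg g\le L+1$; for $\mu_k$ this is Lemma \ref{lem_mu}, as $k+1=e$. On the other hand,
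\begin{equation}\label{for_nonzero}
\text{$\Lambda$ is non-zero on some multiple of $\ff yN$ of degree at most $L$.}
\end{equation}
Indeed, if $N<\sigma-1$, then $L\ge p(N+1)-1$ and Lemma \ref{lem_lambda} applies. Otherwise $\nabla\ff ye=e\,\ff y{e-1}$ is a multiple of $\ff yN$, and $\Lambda(\nabla\ff ye)=e-\sigma\ne0$ by Lemma \ref{lem_mu}.

Fix $h\ge1$, put $H:=h(M-1)$, and suppose that $Z$ contains a progression
\begin{equation}\label{for_AP}
b^{(c)}=b+(hc,\,H-hc,\,0,\dots,0),\qquad0\le c\le M-1.
\end{equation}
Here $1\le b_i<p-N$ and $\deg V_b=L-H+1$. With $t_i=b_i+1$ we have $Q_{b^{(c)}}E_{b^{(c)}}=V_bS_c$, where $S_c$ is given by (\ref{for_S1}) if $N\ne\sigma-1$ and by (\ref{for_S2}) if $N=\sigma-1$. Hence $\Lambda\bigl(V_b(S_c-S_0)\bigr)=0$. Together with (\ref{for_exact}), this shows that $\Lambda$ vanishes on $V_b$ times each polynomial in (\ref{for_list}). If $\Delta_h(t)$ were non-zero modulo $p$, then $\Lambda$ would vanish on all multiples of $V_b$ of degree at most $L$. As $H\ge M-1$, Lemma \ref{lem_descent} would then contradict (\ref{for_nonzero}). So $\Delta_h(t)\equiv0\pmod p$.

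For $X_p$, the point $t$ lies modulo $p$ on the hyperplane $\sum_it_i=n-\sigma-H$. For $Y_p$, where $M=n$ by hypothesis, it lies on the space $t_1+t_2=1-H$, $t_3+t_4=\dots=t_{n-1}+t_n=1$. These spaces have dimension $d$, are defined over $\Q$, and do not depend on $p$. By Lemma \ref{lem_det}, $\Delta_h$ restricts to a non-zero polynomial on them, which has $O_h(p^{d-1})$ zeros modulo $p$. Since $t$ modulo $p$ determines $b$, the set $Z$ contains $O_h(p^{d-1})$ progressions (\ref{for_AP}).

Finally, let $\eta>0$ and take $h_0$ from Szemer\'edi's theorem. Delete from $Z$ one point of each progression (\ref{for_AP}) with $h\le h_0$. What remains has at most $\eta(p+h_0)$ points on each line parallel to $(1,-1,0,\dots,0)$, and it meets at most $p^{d-1}$ such lines. Thus $|Z|\le\eta p^d+O_\eta(p^{d-1})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_four}]
By (\ref{for_block}) we have $K_{j+1}(x)(qx+j+1)^n=K_j(x)\prod_i(qx+j+\alpha_i)$ for all integers $x\ge0$, hence also for $x=-1$. Starting from $K_{q-1}(-1)=q^n$, we get $K_{q-1-k}(-1)=A^*(k)$. So by (\ref{for_K}),
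\begin{equation}\label{for_ends}
\Phi g(0)=\sum_{k=0}^{q-1}A(k)g(k),\qquad\Phi g(-1)=\sum_{k=0}^{q-1}A^*(k)g(-1-k).
\end{equation}

We work modulo $p^4$. By Proposition \ref{prop_gain} with $k=3\le p-2$, the operator $\Phi$ sends polynomials of degree at most $3$ to polynomials of degree at most $2$. As $n\ge4$, Proposition \ref{prop_trace} shows that $G$ is the trace of $\Phi$ on the polynomials of degree at most $2$. We use the basis $1$, $E:=x^2+\kappa x$, $x$, in which $\rho$ is the last coordinate. By Proposition \ref{prop_res}, the last coordinate of $\Phi x$ is $J$, and
\[
\Phi1\equiv F(\alpha)_{q-1}+uE,\qquad\Phi E\equiv\Phi E(0)+vE,
\]
where $u:=[x^2]\Phi1$ and $v:=[x^2]\Phi E$. Since $\sigma=2$, we have $E(-1)=1-\kappa=\nu$. Therefore
\begin{equation}\label{for_uv}
G-J\equiv F(\alpha)_{q-1}+v,\qquad F^*(\alpha)_{q-1}\equiv F(\alpha)_{q-1}+\nu u,\qquad\nu v\equiv\Phi E(-1)-\Phi E(0).
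\end{equation}
Now (\ref{for_four}) follows from (\ref{for_ends}), because $\nu-E(k)=(k+1)(\nu-k)$ and $E(-1-k)=(k+1)(\nu+k)$. Proposition \ref{prop_gain} with $k=2$ gives $u\equiv v\equiv0\pmod{p^3}$, which proves the two congruences modulo $p^3$.

Lastly, let $n=4$, $q=p$ and $\nu\in\Z_p^*$, and suppose that both of these congruences hold modulo $p^4$. By (\ref{for_uv}), $u\equiv v\equiv0\pmod{p^4}$, so $\Phi1$ and $\Phi E$ are constant modulo $p^4$. By (\ref{for_modp}) and (\ref{for_modp2}), both $\lambda_1$ and $\mu_2$ then vanish on $Q_b$ and on $Q_bE$. As $\deg Q_b=2p-2$, Lemma \ref{lem_lambda} gives $\lambda_1(yQ_b)\ne0$. So for a suitable $c\in\F_p$ the form $\Lambda:=\mu_2-c\lambda_1$ vanishes on all multiples of $Q_b$ of degree at most $2p$. By Lemma \ref{lem_mu} we may apply Lemma \ref{lem_descent} with $N=0$, $M=4$ and $L=2p$. It shows that $\Lambda$ vanishes on all polynomials of degree at most $2p$. But $\Lambda(\nabla y^3)=3-\sigma=1$ by Lemma \ref{lem_mu}, a contradiction.
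\end{proof}

\end{document}
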